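# On the Parallel Parameterized Complexity of Multicut, Directed Feedback Sets, and Boolean MinCSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multicut and directed feedback vertex set are fixed-parameter tractable, and so is satisfying all but $k$ constraints for a known list of Boolean constraint languages. We show that all of these problems also have *parallel* fixed-parameter algorithms: they are solved by uniform circuits of size $f(k)\cdot n^{O(1)}$ and depth $f(k)\cdot\log n$. In particular, for every finite Boolean language the minimum constraint satisfaction problem either lies in para-NC or is W[1]-hard.

We start from an observation that Bannach, Skambath, and Tantau used for almost-2sat: a flow of value $k$ needs only $k$ augmenting paths, each of which can be found in parallel. We add that an augmenting path can be thinned, with few guesses, until it crosses an unknown optimal cut exactly once. This takes the place of both iterative compression and flow-augmentation. Our algorithms are deterministic and constructive. For the graph problems and for bijunctive languages they also handle weights given in binary.

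## 1 Introduction

Deletion problems ask for at most $k$ vertices, edges, or constraints whose removal leaves a consistent instance. Three of them have driven much of the development of parameterized algorithms. In *directed feedback vertex set* (dfvs) we must destroy all cycles of a digraph. In *multicut* we must disconnect given pairs of vertices of an undirected graph. In *min-sat*$(\Gamma)$ we must make a set of constraints from a fixed Boolean language $\Gamma$ satisfiable. The first two were prominent open problems until they were shown to be fixed-parameter tractable [5, 6, 17]. For the third, Kim, Kratsch, Pilipczuk, and Wahlström [14] determined all tractable languages.

To the best of our knowledge, it has remained open whether these problems are also tractable *in parallel*, that is, whether they lie in para-NC. Trying all $n^k$ deletion sets takes little depth, but too many processors. The standard fpt-algorithms do little work, but they rely on iterative compression [19], which inserts the input piece by piece. Their weighted versions also compute minimum weight cuts, a P-complete task in general [12].

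Bannach, Skambath, and Tantau [2] overcame this obstacle for almost-2sat. Their key observation is that a flow of value $k$ is built by $k$ augmentations, each of which is an NL computation. They reach a flow problem through the half-integral relaxation of vertex cover. That route is closed here, since the natural relaxations of dfvs and multicut are not half-integral.

We carry their observation to all three problems with two further ideas. First, we augment directly in the implication graph of a formula. If a path crosses an unknown optimal cut only once, its *reversed* arcs are implications that the optimum satisfies, so the residual graph is again a formula. A path may cross the cut several times, but one of $(\log n)^{O(k)}$ explicit subsequences crosses it only once. Second, such a subsequence is ordered, so we can *search* along it for a place to split the instance. A search of fan-out $n^{1/k}$ has $k$ stages and can be nested $k$ times at polynomial cost. Table 1 summarizes the results.

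| Problem | Lower bound | Upper bound | Weights | Reference |
|---|---|---|---|---|
| *Via thinned augmenting paths* | | | | |
| min-sat$(\Gamma)$, tractable bijunctive $\Gamma$ | depends on $\Gamma$ | para-NL$^\uparrow$ | yes | Theorem 4.2 |
| min-sat$(\Gamma)$, tractable IHS-B $\Gamma$ | depends on $\Gamma$ | para-NL$^\uparrow$ | no | Theorem 4.2 |
| $\ell$-chain-sat, $\ell\ge2$ | para-NL | para-NL$^\uparrow$ | yes | Theorem 4.2 |
| *Via flows and nested search* | | | | |
| vertex and edge multicut | para-L | para-NL$^\uparrow$ | yes | Theorem 5.3 |
| dfvs and subset dfvs | para-NL | para-NL$^\uparrow$ | yes | Theorem 5.3 |

*Table 1. The parameter is always $k$. The lower bounds come from the case $k=0$.*

**Contribution I.** For every finite Boolean language $\Gamma$, the problem min-sat$(\Gamma)$ lies in para-NL$^\uparrow\subseteq$ para-NC or is W[1]-hard. Unless FPT = W[1], every tractable language is therefore tractable in parallel.

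**Contribution II.** For the tractable bijunctive languages we find a solution of minimum weight among those violating at most $k$ constraints. No weighted cut computation is needed.

**Contribution III.** We place weighted multicut and weighted subset dfvs in para-NL$^\uparrow$.

**Related Work.** Parallel parameterized classes and general tools for them were developed in [3, 4, 11]. The closest result is that of [2], which places unweighted almost-2sat, first solved sequentially in [18], in para-NL$^\uparrow$. The same paper treats odd cycle transversal and undirected feedback vertex set.

We borrow several ideas from sequential algorithms. Adding undeletable arcs that respect an unknown cut is the idea of flow-augmentation [13]. Linked bundles, and the insight that links force a common order on two flow paths, come from [13, 14]. Positions on paths appear as variables of a 2-CNF already in [5]. The encodings in Section 5.2 follow Kim, Masařík, Pilipczuk, Sharma, and Wahlström [15]. Lokshtanov, Ramanujan, and Saurabh [16] replaced iterative compression for dfvs by a recursion, with the aim of linear sequential time. Sequential running times continue to improve [9], and our dependence on $k$ does not compete with them.

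**Organization of this Paper.** Section 2 fixes the model, and Section 3 proves the thinning lemma. Section 4 treats constraint languages and Section 5 the graph problems.

## 2 Background on Parameterized Problems and Classes

**Formulas and Implication Graphs.** A *Krom formula* is a conjunction of clauses $\ell\vee\ell'$, where $\ell=\ell'$ is allowed. Its *implication graph* has the literals as vertices, and each clause contributes the arcs $\neg\ell\to\ell'$ and $\neg\ell'\to\ell$. An *implicative formula* consists of positive unit clauses, implications $x\to y$ between variables, and clauses with only negative literals. Its implication graph has the variables as vertices and one arc per implication.

Each arc remembers the clause occurrence it stems from. We write $\ell\leadsto\ell'$ if there is a path, possibly of length zero, from $\ell$ to $\ell'$. An arc $u\to v$ is a *descent* of an assignment if $u$ is true and $v$ is false, that is, if its clause is violated.

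**Fact 2.1** (standard, see [1]). *A Krom formula is unsatisfiable iff $x\leadsto\neg x\leadsto x$ for some variable $x$. A satisfiable Krom formula has a model making all literals of a set $A$ true iff there are no $\ell,\ell'\in A$ with $\ell\leadsto\neg\ell'$.*

**Up-Classes and Rounds.** Throughout, $n$ is the input length and $f$ denotes varying computable functions. The class para-FNL contains the functions computable in nondeterministic space $f(k)+O(\log n)$. Like FNL, it is closed under composition.

Following [2], a function is in para-FNL$^\uparrow$ if it is obtained by applying one para-FNL function and then iterating a second one $f(k)$ times. The iterated function may enlarge its input by a factor depending only on $k$. The corresponding decision problems form para-NL$^\uparrow$. They have uniform circuits of unbounded fan-in, size $f(k)\cdot n^{O(1)}$, and depth $f(k)\cdot\log n$, and they lie in para-AC$^2\subseteq$ para-NC [2, Section 2].

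We describe algorithms in *rounds*, each of which applies a fixed para-FNL function to the stored data.

**Observation 2.2.** *An algorithm that uses $f(k)$ rounds and never stores more than $f(k)\cdot n^{O(1)}$ bits computes a function in para-FNL$^\uparrow$.*

Indeed, the initial function pads the data to its maximum length, and every round preserves that length.

To *guess* means to try all options in parallel, keeping a list of all branches. Let $h=\lceil\log_2 2n\rceil$. For every $c$ we have

$$(2h+1)^c\le 2^c\,c!\,e^{h+1}\le 21\cdot2^c\,c!\cdot n^2.\tag{1}$$

Hence we can afford $f(k)$ successive guesses with $f(k)\cdot(2h+1)^{f(k)}$ options each.

**Paths and Flows.** We use two tools of Bannach, Skambath, and Tantau.

**Fact 2.3** ([2, Section 4.1.1]). *A shortest path between two vertices of a digraph can be computed in FNL. A 0-1-flow of value $k$, or a maximum flow if there is none, can be computed in $k$ rounds.*

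**Corollary 2.4.** *Given a digraph and vertex sets $A$ and $B$, in $O(k+1)$ rounds we can find at most $k$ vertices meeting all paths from $A$ to $B$, or determine that there are no such vertices.*

*Proof.* Split every vertex into an arc, attach a source to $A$ and a sink to $B$, and ask for a flow of value $k+1$. If it exists, there are $k+1$ disjoint paths. Otherwise at most $k$ arcs leave the set reachable from the source in the residual graph. For each of them, output a vertex of which one of its ends is a copy. ∎

**Lemma 2.5.** *Let $b\ge2$. There is a function in FNL that maps a Krom or implicative formula with at most $b$ literals per clause either to a model, or to a list of at most $b+1$ of its clauses and at most $b$ paths in its implication graph. In the second case, every assignment violates a listed clause or makes a listed path lead from a true to a false literal. For Krom formulas no clauses are listed.*

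*Proof.* For an unsatisfiable Krom formula, list the two paths of Fact 2.1. For a satisfiable one we proceed in the spirit of [10]. Call a literal $\ell$ *good* if $\ell\not\leadsto\neg\ell$. A good literal does not reach two complementary literals. For each variable $x$, take the first good literal that reaches $x$ or $\neg x$, and make the reached literal true. Such a literal exists because $x$ or $\neg x$ is good.

Suppose a clause $a\vee a'$ were violated, with the two values chosen by $\ell$ and $\ell'$. Then $\ell\leadsto\neg a\to a'$ and $\ell'\leadsto\neg a'\to a$. As both were chosen first, $\ell=\ell'$. This literal reaches $a$ and $\neg a$, a contradiction.

For an implicative formula, make exactly those variables true that are reachable from a positive unit clause. If this is no model, it violates a negative clause $C$. List $C$ and, for each variable of $C$, a path leading to it together with the unit clause at which the path starts. An assignment satisfying all listed clauses makes every start true and some variable of $C$ false. ∎

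## 3 Paths That Cross a Cut Only Once

Let $a_0,\dots,a_m$ be bits with $a_0=1$, $a_m=0$, and $m\le2^h$. *Step* $j$ leads from $a_{j-1}$ to $a_j$, and it is a *descent* if it leads from 1 to 0. A *mask* is a word in $\{0,1,*\}^h$, and its letters other than $*$ are *fixed*. It *selects* step $j$ if the $h$-bit representation of $j-1$ agrees with all fixed letters. At most $(2h+1)^d$ masks have fewer than $d$ fixed letters.

**Lemma 3.1** (Thinning). *If there are at most $d$ descents, then some mask with fewer than $d$ fixed letters selects a descent $p$ such that all selected steps before $p$ lead from 1 to 1 and all selected steps after $p$ lead from 0 to 0.*

*Proof.* Append zeros until there are $2^h$ steps, and find a descent by binary search. The current block of steps always starts with value 1 and ends with value 0. If its middle value is 0, keep the left half, and otherwise keep the right half. After $h$ halvings a descent $p$ remains.

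A discarded left half starts and ends with 1, and a discarded right half starts and ends with 0. Let the $i$th letter of the mask be $*$ if the $i$th discarded half is constant, and the $i$th bit of $p-1$ otherwise. A non-constant discarded half contains a descent. These halves are disjoint and avoid $p$, so fewer than $d$ letters are fixed.

Let $j\ne p$ be selected, and let $i$ be the first bit in which $j-1$ and $p-1$ differ. Then the $i$th letter is $*$, and $j$ lies in the $i$th discarded half. That half is constantly 1 if $j<p$ and constantly 0 if $j>p$. ∎

The lemma does not locate the descent. What it gives us is a sequence in which the property of having exactly one descent can be expressed by clauses.

**Definition 3.2.** A *chain* is a non-empty sequence $c=(u_1\to v_1,\dots,u_m\to v_m)$ of arcs. An assignment $\beta$ *fits* $c$ at *position* $p=\mathrm{pos}_c(\beta)$ if the first $2p-1$ members of $u_1,v_1,\dots,u_m,v_m$ are true and the others are false. Let

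$$\mathrm{fit}(c)=u_1\wedge\neg v_m\wedge\bigwedge_{i\le m}(v_i\to u_i)\wedge\bigwedge_{i<m}(v_i\leftrightarrow u_{i+1}).$$

An assignment fits $c$ iff it satisfies $\mathrm{fit}(c)$. In that case the arc at its position is its only descent on $c$. It also fits every subsequence of $c$ that contains this arc. Note that $\mathrm{fit}(c)$ contains the reversed arcs of $c$, just as a residual graph does.

**Lemma 3.3** (Coupling). *Let $\gamma$ be a monotone map from the positions of a chain $c'$ to those of a chain $c$. There are Krom clauses, two for each position of $c'$, that an assignment fitting both chains satisfies iff $\mathrm{pos}_c=\gamma(\mathrm{pos}_{c'})$. If $\gamma$ is non-decreasing and the chains contain only variables, these clauses are implications.*

*Proof.* Let the positions be $p_0$ on $c$ and $q_0$ on $c'$, and mark the literals of $c'$ with primes. Then $u'_q$ is true iff $q\le q_0$, and $v'_q$ is false iff $q\ge q_0$. The same holds for $c$ and $p_0$.

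For non-decreasing $\gamma$, take $u'_q\to u_{\gamma(q)}$ and $v_{\gamma(q)}\to v'_q$ for all $q$. They say that $\gamma(q)\le p_0$ for $q\le q_0$ and $\gamma(q)\ge p_0$ for $q\ge q_0$. This is equivalent to $\gamma(q_0)=p_0$. For non-increasing $\gamma$, take $u'_q\to\neg v_{\gamma(q)}$ and $\neg v'_q\to u_{\gamma(q)}$, and argue symmetrically. ∎

## 4 Dual Parameterizations for Boolean Constraint Languages

Let $\Gamma$ be a finite set of non-empty Boolean relations. The problem $\mathrm p_k$-min-sat$(\Gamma)$ asks for an assignment violating at most $k$ of the given $\Gamma$-constraints. (Constraints with an empty relation can be removed and paid for in advance.)

The language is *bijunctive* if its relations are definable by Krom formulas. It is *IHS-B* if they are all definable by implicative formulas, possibly after exchanging 0 and 1 throughout.

Two graphs are defined on the coordinates of a relation $R$. The *Gaifman graph* joins $i$ and $j$ if the projection of $R$ to them is not $\{0,1\}^2$. The *arrow graph* joins $i$ and $j$ if $R$ implies $x_i\to x_j$, but neither $\neg x_i$ nor $x_j$. A graph is *$2K_2$-free* if any two disjoint edges are joined by a third edge.

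**Fact 4.1** ([14]). *The problem $\mathrm p_k$-min-sat$(\Gamma)$ is W[1]-hard unless*

1. *all relations contain the all-zero tuple, or all contain the all-one tuple, or*
2. *$\Gamma$ is bijunctive and all its Gaifman graphs are $2K_2$-free, or*
3. *$\Gamma$ is IHS-B and all its arrow graphs are $2K_2$-free.*

This section proves the matching parallel upper bound.

**Theorem 4.2.** *In each of the three cases, $\mathrm p_k$-min-sat$(\Gamma)$ lies in para-NL$^\uparrow$ and a solution can be computed in para-FNL$^\uparrow$. In case 2, if the constraints have non-negative binary weights, we can also minimize the violated weight among all solutions.*

Case 2 includes $\ell$-chain-sat [8], whose relations are $x$, $\neg x$, and $(x_1\to x_2)\wedge\dots\wedge(x_{\ell-1}\to x_\ell)$.

### 4.1 Linked Bundles

We solve a more general problem that will also serve us in Section 5. Its input has a set $H$ of *hard* clauses and lists of clauses called *bundles*. An assignment *violates* a bundle if it violates one of its clauses. A *link* of two clauses $C,C'$ in a bundle $B$ is a clause $\ell\vee\ell'$ with two properties: the variables of $\ell$ and $\ell'$ occur in $C$ and $C'$, respectively, and the clause is a tautology or belongs to $H$ or $B$.

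**Problem 4.3** ($\mathrm p_{k,b}$-bundled-sat).

- *Instance:* Hard clauses $H$, bundles of at most $b$ clauses each, and a number $k$. Clauses have at most $b$ literals, and $b\ge2$.
- *Parameter:* $k+b$.
- *Question:* Is there an assignment that satisfies $H$ and violates at most $k$ bundles?
- *Promise:* The instance has one of two given types. *Krom:* all clauses are Krom clauses, and any two clauses of a bundle have a link. *Implicative:* the clauses form an implicative formula, and any two implications of a bundle have a link that is an implication.

**Theorem 4.4.** *A solution of $\mathrm p_{k,b}$-bundled-sat can be computed in para-FNL$^\uparrow$, if one exists. For Krom instances with non-negative binary weights on the bundles, so can a solution of minimum weight.*

### 4.2 A Parallel Algorithm for Linked Bundles

Number the arcs stemming from each bundle with distinct numbers from $\{1,\dots,2b\}$. A *state* of the algorithm consists of a list of chains and a set $H^*\supseteq H$ of hard clauses. Every chain is either a *leader* or the *follower* of a leader. Initially there are no chains and $H^*=H$.

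A clause occurrence in a bundle is *released* if one of its arcs lies on a chain. The *residual formula* $F$ consists of $H^*$ and all unreleased clauses of the bundles. One round works as follows.

**Step 0: Finding an Augmenting Path.** Apply Lemma 2.5 to $F$. If it returns a model, report the model. Otherwise guess a listed clause or a listed path.

**Step 1: Restarting.** If a clause was guessed, delete its bundle, lower $k$ by one, and return to the initial state of the smaller instance. This ends the round.

**Step 2: Thinning.** If a path was guessed, guess a mask with fewer than $2bk$ fixed letters and a number from $\{1,\dots,2b\}$. Let $c'$ consist of those arcs of the path that are selected by the mask, stem from a bundle, and carry that number. Each bundle contributes at most one arc to $c'$.

**Step 3: Synchronizing.** Guess whether $c'$ is a new leader or follows an existing leader $c$. In the latter case guess signs $s,s'\in\{+1,-1\}$ and a rank $t\in\{0,\dots,k-1\}$. For implicative instances, only $s\ne s'$ is allowed.

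Relative to an arc $u\to v$, the literals $u,v$ have sign $+1$ and their negations have sign $-1$. Let $\Lambda$ contain the pairs $(p,q)$ such that the $p$th arc of $c$ and the $q$th arc of $c'$ stem from the same bundle and their clauses have a link $\ell\vee\ell'$ with signs $s$ and $s'$. Order $\Lambda$ by

$$(p,q)\prec(\tilde p,\tilde q)\quad\text{iff}\quad s(p-\tilde p)>0\ \text{ and }\ s'(q-\tilde q)>0 .$$

Keep the pairs that have exactly $t$ smaller pairs, and remove from $c'$ all arcs that are in no kept pair.

Two kept pairs differ in both coordinates. They are also incomparable, because a smaller pair has fewer pairs below it. The kept pairs therefore define a map $\gamma\colon q\mapsto p$ that is increasing if $s\ne s'$ and decreasing if $s=s'$. Add its coupling clauses to $H^*$.

**Step 4: Augmenting.** Add $c'$ to the list and $\mathrm{fit}(c')$ to $H^*$.

We abandon a branch if a step is impossible (the guessed clause is hard, $k$ becomes negative, or $c'$ is empty). We also abandon it if it has more than $k$ leaders or more than $bk$ chains. By Lemma 3.3, the formula $F$ keeps the type of the instance.

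**Lemma 4.5.** *Every model $\beta$ of a residual formula satisfies $H$. The bundles it violates are exactly those of its descents on the leaders.*

*Proof.* The model satisfies $H^*$, so it fits every chain, and its descents on the leaders belong to violated bundles. Conversely, a violated clause of a bundle must be released, so it provides the descent of $\beta$ on some chain. If that chain is a follower, the coupling clauses put the descent on its leader into the same bundle. ∎

Now fix a solution $\alpha$. Call a state *faithful* if

- $\alpha$ satisfies $H^*$ and violates at most $k$ bundles of the current instance,
- its descents on the leaders stem from different bundles, and
- its descents on all chains stem from different clause occurrences.

The initial state is faithful. A faithful state has at most $k$ leaders and at most $bk$ chains.

**Lemma 4.6.** *If a state is faithful and $F$ is unsatisfiable, then some guess leads to a faithful state with a smaller $k$ or with one more chain.*

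*Proof.* If $\alpha$ violates a listed clause, that clause is not hard, and Step 1 yields a faithful state. Otherwise some listed path leads from a true to a false literal under $\alpha$. Its descents stem from unreleased clauses of violated bundles, so there are at most $2bk$ of them.

Guess the mask of Lemma 3.1 and the number of the descent that it selects. Then $\alpha$ fits $c'$, say at position $q^*$. The clause of this descent was unreleased, so it differs from the clauses of all earlier descents. If its bundle differs from those of the descents on all leaders, make $c'$ a leader.

Otherwise, let $c$ be the leader whose descent, at position $p^*$, stems from the same bundle. The promise gives a link of the two clauses. Guess its signs, so that $(p^*,q^*)\in\Lambda$. In an implicative instance the link is an implication and the arcs join variables, so $s\neq s'$ as required.

Consider a pair $(p,q)\prec(p^*,q^*)$ and its link $\ell\vee\ell'$. If $s=+1$, then $p>p^*$, so both ends of the $p$th arc are false, and $\ell$ is one of them. If $s=-1$, then $p<p^*$, so both ends are true, and $\ell$ is the negation of one of them. In both cases $\ell$ is false, and likewise $\ell'$ is false. The link is thus neither a tautology nor hard, so $\alpha$ violates the bundle of $(p,q)$.

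Different pairs have different bundles, and the bundle of $(p^*,q^*)$ is violated as well. Hence at most $k-1$ pairs are smaller than $(p^*,q^*)$. Guess their number as $t$. Then $(p^*,q^*)$ is kept, so $\alpha$ fits the shortened chain and satisfies the coupling clauses. ∎

*Proof of Theorem 4.4 without weights.* By Lemma 4.5, every reported model solves the current instance. It then solves the original one, since each deleted bundle was paid for. By Lemma 4.6, some branch reports a model if a solution exists.

A branch has at most $k$ restarts and takes at most $(k+1)(bk+1)$ rounds. Each round has $f(k+b)\cdot(2h+1)^{2bk}$ options and adds $O(n)$ clauses, but no variables. Apart from Lemma 2.5, it only compares and counts. The claim follows from (1) and Observation 2.2. ∎

### 4.3 Weighted Bundles

Now let the instance be a weighted Krom instance, so that there are no restarts. Let $\alpha$ be a solution of minimum weight that, subject to this, violates the fewest clause occurrences. We can no longer stop as soon as $F$ is satisfiable, since $\alpha$ need not be among its models. In that case we force another augmenting path.

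**Lemma 4.7.** *Suppose a state is faithful, $F$ is satisfiable, and $\alpha$ does not satisfy $F$. With a guess among at most $(2bk)^2$ options, one round produces $O(n)$ Krom clauses that $\alpha$ satisfies and that make $F$ unsatisfiable.*

*Proof.* Suppose a model of $F$ agreed with $\alpha$ on all variables occurring in chains. It would satisfy all unreleased clauses and agree with $\alpha$ on the released ones. It would thus violate a proper subset of the clauses violated by $\alpha$, contrary to the choice of $\alpha$. By Fact 2.1, there are literals $x,y$ over these variables such that $x\leadsto y$, $\alpha(x)=1$, and $\alpha(y)=0$.

Each chain gives two sequences of literals, namely $u_1,v_1,\dots,u_m,v_m$ and $\neg v_m,\neg u_m,\dots,\neg v_1,\neg u_1$. Under every assignment fitting the chain, both consist of a non-empty true part followed by a non-empty false part. Guess such sequences $X$ and $Y$ that contain $x$ and $y$, respectively.

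For each index $j$ of $Y$, let $\psi(j)$ be the least $i$ such that $X_i\leadsto Y_{j'}$ for some $j'>j$. Output the clause $Y_j\to X_{\psi(j)}$, or the clause $\neg Y_j$ if there is no such $i$.

If $\alpha(Y_j)=1$, then $y$ comes after $Y_j$. So $\psi(j)$ exists and is at most the index of $x$, which gives $\alpha(X_{\psi(j)})=1$. Thus $\alpha$ satisfies the new clauses. On the other hand, take a model of $F$ and the new clauses, and let $Y_j$ be its last true member of $Y$. Then $X_{\psi(j)}$ is true, and hence so is a later member of $Y$, a contradiction. ∎

It remains to optimize over the models of $F$. We eliminate the chains one by one, using the dyadic splitting familiar from range minimum queries.

**Lemma 4.8.** *Let $F$ be a satisfiable Krom formula containing $\mathrm{fit}(c_i)$ for chains $c_1,\dots,c_r$ of length at most $2^h$. Let $w_i$ assign a cost to each position of $c_i$. A model minimizing $\sum_i w_i(\mathrm{pos}_{c_i})$ can be computed in $O(r+1)$ rounds on data of size $f(r)\cdot n^{O(1)}$.*

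*Proof.* For $r=0$ any model will do, and for $r=1$ we try all positions. Let $r\ge2$ and $c_r=(u_1\to v_1,\dots,u_m\to v_m)$. Set $w_r(p)=\infty$ whenever $F\wedge u_p\wedge\neg v_p$ is unsatisfiable. For a literal $\ell$ define

$$\mathrm{lo}(\ell)=1+\max\bigl(\{0\}\cup\{p:\ell\leadsto v_p\}\bigr),\qquad \mathrm{hi}(\ell)=\min\bigl(\{m+1\}\cup\{p:\ell\leadsto\neg u_p\}\bigr)-1 .$$

Because $F$ contains $\mathrm{fit}(c_r)$, the positions with $\ell\leadsto v_p$ form a prefix and those with $\ell\leadsto\neg u_p$ form a suffix.

*The optimal position is a range minimum.* Let $\beta$ be an optimal model. For each other chain, take the descent $u'_q\to v'_q$ of $\beta$ and put $u'_q$ and $\neg v'_q$ into a set $A$. Let $L=\max_{\ell\in A}\mathrm{lo}(\ell)$ and $U=\min_{\ell\in A}\mathrm{hi}(\ell)$. By Fact 2.1, the positions on $c_r$ that are compatible with $F$ and $A$ are exactly those of finite cost in $[L,U]$. We may therefore assume that the position $p^*$ of $\beta$ on $c_r$ is the leftmost cheapest position in $[L,U]$.

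*It depends on only one end of the range.* For $0\le e\le h$, cut the positions into consecutive blocks of length $2^e$. Let $g_e(z)$ be the leftmost cheapest position between $z$ and the end of its block. Let $g'_e(z)$ be the leftmost cheapest position between the start of that block and $z$. Both functions are non-decreasing.

If $L=U$, then $p^*=g_0(L)$. Otherwise, let $2^e$ be the highest bit in which $L-1$ and $U-1$ differ. Then $L$ and $U$ lie in adjacent blocks, so $p^*=g_e(L)$ or $p^*=g'_e(U)$.

*That end depends monotonically on one other chain.* The relevant end is $\mathrm{lo}$ or $\mathrm{hi}$ of a literal $u'_q$ or $\neg v'_q$, where $q$ is the position of $\beta$ on some chain $c_j$ with $j<r$. Since $u'_{q+1}\leadsto u'_q$ and $\neg v'_q\leadsto\neg v'_{q+1}$, each of these four expressions is monotone in $q$. Clamp its values to $[1,m]$ and apply $g_e$ (for $\mathrm{lo}$) or $g'_e$ (for $\mathrm{hi}$). This gives a monotone map $\gamma$ with $p^*=\gamma(\mathrm{pos}_{c_j}(\beta))$.

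Guess $j$, $e$, and the expression, which makes at most $4r(h+1)$ options. Add the coupling clauses of $\gamma$ to $F$, replace $w_j(q)$ by $w_j(q)+w_r(\gamma(q))$, and drop $c_r$ from the objective. Every model of the new formula is a model of the old one with the same cost, and $\beta$ survives the correct guess. Discard unsatisfiable branches and repeat. In the end, output the cheapest model found in any branch. The size bound follows from (1). ∎

*Proof of Theorem 4.4 with weights.* Run the algorithm of Section 4.2, but do two things in parallel whenever $F$ is satisfiable. First, apply Lemma 4.8 to the leaders, where a position costs the weight of its bundle, and report the result. Second, add the clauses of Lemma 4.7 to $H^*$ and continue, abandoning the branch if $F$ remains satisfiable. Output the reported assignment of least weight. A branch takes $O(b(k+1))$ rounds, and (1) again bounds the number of branches.

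By Lemma 4.5, every reported assignment is a solution whose weight is at most its cost. By Lemmas 4.6 and 4.7, some branch stays faithful and gains chains until $\alpha$ satisfies $F$. At that point the cost of $\alpha$ equals its weight, because its descents on the leaders lie in different bundles. The assignment reported there is therefore optimal. ∎

### 4.4 From Languages to Bundles

*Proof of Theorem 4.2.* In case 1, a constant assignment satisfies everything. In the other cases we let $H=\emptyset$, turn each constraint into an equivalent bundle of constant size, and apply Theorem 4.4. It suffices to find links on the level of coordinates, since they survive the substitution of variables. Two clauses that share a coordinate have a tautology as a link.

In case 2, the bundle of a relation $R$ consists of all non-tautological Krom clauses that $R$ implies. Consider two of them without a common coordinate. If one is a unit clause $\ell$, then $\ell\vee\ell'$ is in the bundle for any literal $\ell'$ of the other. Otherwise they give two disjoint edges of the Gaifman graph. A third edge joins these, and a pair of values missing from its projection gives a link.

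In case 3, we may assume that the relations are defined by implicative formulas, by complementing all variables if necessary. The bundle of $R$ consists of the positive unit clauses and negative clauses that $R$ implies, together with the implications that define edges of the arrow graph. Every other implication implied by $R$ follows from a unit clause, so the bundle is equivalent to $R$. Two implications without a common coordinate are joined by an edge of the arrow graph, which gives a link that is an implication. ∎

## 5 Multicut and Directed Feedback Sets

In both problems of this section, the input includes a number $k$, non-negative binary vertex weights, and a set of undeletable vertices. A *solution* is a set $Z$ of at most $k$ deletable vertices with the stated property, and we want one of minimum weight.

**Problem 5.1** ($\mathrm p_k$-multicut).

- *Instance:* An undirected graph and a set of vertex pairs.
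- *Parameter:* $k$.
- *Task:* Find $Z$ meeting every path that connects one of the pairs.

**Problem 5.2** ($\mathrm p_k$-subset-dfvs).

- *Instance:* A digraph in which some arcs are *special*.
- *Parameter:* $k$.
- *Task:* Find $Z$ meeting every cycle that contains a special arc.

Making all arcs special gives dfvs; the subset version was first solved in [7]. The edge and arc deletion versions reduce to these problems by subdividing and making the old vertices undeletable.

**Theorem 5.3.** *For both problems, a solution of minimum weight can be computed in para-FNL$^\uparrow$, if a solution exists.*

### 5.1 Small Solutions without Iterative Compression

Both problems fit the following setting. We have a digraph $G$ and *requests* $(u,v)$. A *request path* is a path from $u$ to $v$ for some request, and *the vertices of every request path induce a strongly connected subgraph*.

For multicut, replace each edge by two opposite arcs. For subset dfvs, take a request $(u,v)$ for each special arc $(v,u)$. The setting is inherited by induced subgraphs. A *cover* is any vertex set that meets all request paths, regardless of weights and deletability.

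**Lemma 5.4.** *There is a function in para-FNL$^\uparrow$ that outputs a cover of size at most $3\cdot2^k$ or fails. It does not fail if there is a cover of size at most $k$.*

*Proof.* We describe a procedure $\mathrm{Cover}(G,j)$ for $j\le k$. It fails or returns a cover of size at most $g(j)=3\cdot2^j-j-3$, and it does not fail if $G$ has a cover of size at most $j$.

If there is no request path, return $\emptyset$. Otherwise, fail if $j=0$. For $j\geq1$, compute a request path $x_1,\dots,x_m$. Do the following for all masks with fewer than $j$ fixed letters in parallel, and return the result of the first mask that yields one.

1. Let $K\subseteq\{1,\dots,m\}$ be the set of selected indices. For $p\in K$ let $A_p=\{x_i: i\in K,\ i<p\}$ and $B_p=\{x_i:i\in K,\ i>p\}$.
2. Call $p\in K$ a *candidate* if some set $S_p$ of at most $j$ vertices meets all paths from $A_p$ to $B_p$. Compute all candidates $p_1<\dots<p_q$ and their sets by Corollary 2.4.
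3. Say that $i\in\{1,\dots,q\}$ *succeeds* if $\mathrm{Cover}(G-B_{p_i}-x_{p_i},\,j-1)$ returns a set. By convention, $0$ succeeds and $q+1$ does not. Search for an $i$ such that $i$ succeeds and $i+1$ does not. If $i=0$, give up. Otherwise let $p=p_i$, and let $W_1$ be the set returned for it.
4. Call $\mathrm{Cover}(G-A_p-x_p,\,j-1)$. If it returns a set $W_2$, the result is $W_1\cup W_2\cup S_p\cup\{x_p\}$.

*Every result is a small cover.* Its size is at most $2g(j-1)+j+1=g(j)$. Consider a request path that avoids $S_p$ and $x_p$. Its vertices induce a strongly connected subgraph, so it cannot meet both $A_p$ and $B_p$. If it avoids $B_p$, it meets $W_1$. If it avoids $A_p$, it meets $W_2$.

*Some mask yields a result.* Let $Z$ be a cover of size at most $j$. Let $R$ be the set of vertices reachable from $x_1$ in $G-Z$, which is empty if $x_1\in Z$. Put $a_0=1$, and for $i\ge1$ let $a_i=1$ iff $x_i\in R$. Then $a_m=0$. If step $i$ is a descent, then $x_i\in Z$, so there are at most $j$ descents.

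Lemma 3.1 gives a mask and an index $p^*\in K$ with $x_{p^*}\in Z$, $A_{p^*}\subseteq R$, and $B_{p^*}\cap R=\emptyset$. Thus $Z$ meets all paths from $A_{p^*}$ to $B_{p^*}$, and $p^*$ is a candidate. Moreover, every induced subgraph without $x_{p^*}$ has a cover of size at most $j-1$.

Hence every $i$ with $p_i\le p^*$ succeeds, and the search ends at some $p\ge p^*$. The graph in the last call then also lacks $x_{p^*}$, so that call returns a set.

*Resources.* We may assume $k\ge1$. Let $\sigma=\lceil(n+1)^{1/k}\rceil$, with the original $n$ and $k$ at all levels of the recursion. The search maintains an interval whose left end succeeds and whose right end does not. One stage cuts the interval into at most $\sigma$ nearly equal parts, tests all cut points in parallel, and keeps a part with the same property. This does not require success to be monotone. As $q+1\le\sigma^k$, the search ends after $k$ stages.

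The number of rounds therefore satisfies $T(j)\le(k+1)\,T(j-1)+O(k)$, so it is bounded in terms of $k$. At any time, a call has at most $(2h+1)^k\sigma$ active subcalls. The number of active calls on any level is thus at most

$$(2h+1)^{k^2}\sigma^k\le(2h+1)^{k^2}\,2^k(n+1)\le f(k)\cdot n^3,$$

where we used (1). We store the tree of active calls and let each of them advance by one step per round. Observation 2.2 completes the proof. ∎

### 5.2 A Single Compression Step

*Proof of Theorem 5.3.* Apply Lemma 5.4. If it fails, there is no solution. Otherwise we obtain a cover $W$ of size at most $3\cdot2^k$.

Let $Z$ be an optimal solution. Guess $Y=Z\cap W$ among the sets of at most $k$ deletable vertices of $W$. Delete $Y$ and lower $k$ by $|Y|$. Also guess an ordered partition $W_1,\dots,W_r$ of $W\setminus Y$.

For each problem we build a Krom instance of Problem 4.3 with variables $v_i^-$ and $v_i^+$ for every remaining vertex $v$. The bundle of $v$ consists of the clauses $v_i^-\to v_i^+$ for all indices $i$ and has the weight of $v$. If $v$ is undeletable or lies in $W$, these clauses are hard instead. For a solution of this instance, let $Z'$ consist of $Y$ and the vertices whose bundles are violated.

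**Multicut.** The indices are $1,\dots,r$. The hard clauses are

- $w_i^+$ for $w\in W_i$,
- $u_i^+\to v_i^-$ and $v_i^+\to u_i^-$ for each edge $\{u,v\}$,
- $\neg u_i^+\vee\neg v_i^+$ for each given pair $\{u,v\}$, and
- $\neg v_i^+\vee\neg v_j^+$ for all $v$ and $i\ne j$.

The clauses in the last line are the required links.

Suppose a path connecting a given pair avoids $Z'$. It contains a vertex $w$ of some $W_i$. The truth of $w_i^+$ propagates to both ends of the path, which violates a hard clause. So $Z'$ is a solution.

Conversely, suppose the partition groups $W\setminus Y$ by the components of $G-Z$. Make $v_i^+$ true iff $v$ lies in the component of $W_i$. Make $v_i^-$ true iff $v$ has a neighbor in that component. This satisfies the hard clauses and violates only bundles of vertices in $Z$.

**Subset dfvs.** The indices are $1,\dots,2r+1$. The hard clauses are

- $w_{2i}^+$ and $\neg w_{2i+1}^+$ for $w\in W_i$,
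- $u_j^+\to v_j^-$ for each arc $(u,v)$ and all $j$,
- $u_{2i}^+\to v_{2i+1}^-$ for each special arc $(u,v)$ and $1\le i\le r$, and
- $v_{j'}^+\to v_j^+$ for all $v$ and $j<j'$.

Again the last line provides the links.

Suppose a cycle with a special arc avoids $Z'$. It contains a vertex $w$ of some $W_i$. Follow the cycle from $w$. Truth propagates with index $2i$ up to the first special arc and with index $2i+1$ from there on. This makes $w_{2i+1}^+$ true, a contradiction. So $Z'$ is a solution.

Conversely, order the strong components of $G-Z$ topologically, and suppose $W_1,\dots,W_r$ are their non-empty intersections with $W$ in this order. Give level $2i$ to the component of $W_i$. Give level $2i+1$ to each other component that is preceded by exactly $i$ of these $r$ components. Levels do not decrease along the arcs of $G-Z$. No special arc lies inside a component, so a special arc that leaves an even level goes to a higher one.

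For $v\notin Z$, make $v_j^-$ and $v_j^+$ true iff the level of $v$ is at least $j$. For $v\in Z\setminus Y$, make all $v_j^-$ true and all $v_j^+$ false. This satisfies the hard clauses and violates only bundles of vertices in $Z$.

For both problems, the number of guesses and the bundle size are bounded in terms of $k$. We solve all instances in parallel by Theorem 4.4 and output the lightest set $Z'$. ∎

## 6 Conclusion and Outlook

We showed that multicut, subset dfvs, and min-sat$(\Gamma)$ for every tractable Boolean language $\Gamma$ lie in para-NL$^\uparrow$. The number of sequential rounds depends only on $k$, because each new path accounts for one more part of the solution. Thinning lets us use such a path without knowing where the solution meets it.

For dfvs and chain-sat, the lower and upper bounds differ only by the up-arrow, and we do not know whether the problems lie in para-NL. The number of rounds is polynomial in $k$ for a fixed language, but exponential in Lemma 5.4. It would be interesting to make it polynomial for the graph problems as well. Finally, we leave open whether directed multiway cut lies in para-NC. Its request paths need not induce strongly connected subgraphs, so Lemma 5.4 does not apply.

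## References

1. B. Aspvall, M. F. Plass, R. E. Tarjan. A linear-time algorithm for testing the truth of certain quantified Boolean formulas. *Inf. Process. Lett.*, 1979.
2. M. Bannach, M. Skambath, T. Tantau. On the parallel parameterized complexity of MaxSAT variants. *SAT*, 2022. Section numbers refer to the arXiv version.
3. M. Bannach, C. Stockhusen, T. Tantau. Fast parallel fixed-parameter algorithms via color coding. *IPEC*, 2015.
4. M. Bannach, T. Tantau. Parallel multivariate meta-theorems. *IPEC*, 2016.
5. N. Bousquet, J. Daligault, S. Thomassé. Multicut is FPT. *SIAM J. Comput.*, 2018.
6. J. Chen, Y. Liu, S. Lu, B. O'Sullivan, I. Razgon. A fixed-parameter algorithm for the directed feedback vertex set problem. *J. ACM*, 2008.
7. R. Chitnis, M. Cygan, M. Hajiaghayi, D. Marx. Directed subset feedback vertex set is fixed-parameter tractable. *ACM Trans. Algorithms*, 2015.
8. R. Chitnis, L. Egri, D. Marx. List H-coloring a graph by removing few vertices. *Algorithmica*, 2017.
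9. H. Chu, Y. Liu, D. Lokshtanov, J. Peng, K. Tian, M. Xiao. Faster parameterized vertex multicut. arXiv:2602.13981, 2026.
10. S. A. Cook, M. Luby. A simple parallel algorithm for finding a satisfying truth assignment to a 2-CNF formula. *Inf. Process. Lett.*, 1988.
11. M. Elberfeld, C. Stockhusen, T. Tantau. On the space and circuit complexity of parameterized problems: classes and completeness. *Algorithmica*, 2015.
12. L. M. Goldschlager, R. A. Shaw, J. Staples. The maximum flow problem is log space complete for P. *Theor. Comput. Sci.*, 1982.
13. E. J. Kim, S. Kratsch, M. Pilipczuk, M. Wahlström. Flow-augmentation I: Directed graphs. arXiv:2111.03450; *STOC*, 2022.
14. E. J. Kim, S. Kratsch, M. Pilipczuk, M. Wahlström. Flow-augmentation III: Complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints. *SODA*, 2023.
15. E. J. Kim, T. Masařík, M. Pilipczuk, R. Sharma, M. Wahlström. On weighted graph separation problems and flow-augmentation. arXiv:2208.14841, 2022.
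16. D. Lokshtanov, M. S. Ramanujan, S. Saurabh. A linear time parameterized algorithm for directed feedback vertex set. arXiv:1609.04347, 2016.
17. D. Marx, I. Razgon. Fixed-parameter tractability of multicut parameterized by the size of the cutset. *SIAM J. Comput.*, 2014.
18. I. Razgon, B. O'Sullivan. Almost 2-SAT is fixed-parameter tractable. *J. Comput. Syst. Sci.*, 2009.
19. B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.*, 2004.
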